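# Quantum Speedups for Symmetric Problems on Bits: Odd Exponents and the Price of a Binary Alphabet

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the largest quantum query speedup for promise problems that are invariant under a permutation group. Over unrestricted alphabets, the optimal exponent for any family of groups is known to be an even integer $2K$, or infinite. For inputs made of bits, it was only known to lie between $2$ and $2K$. First, we give an adaptive classical simulation for the symmetries of a tree of depth $K\ge2$. On bits, it replaces $Q$ quantum queries by $O(Q^{2K-1}\log^9(2Q))$ classical ones. Second, we show that the odd exponent $2K-1$ is optimal, and that a third input symbol raises it to $2K$. In particular, the largest speedup for a property of a population of unlabeled coins is cubic. Finally, we prove that for every family of groups, restricting to bits lowers the exponent by at most one. Both ends of the range $[2K-1,2K]$ are attained for every $K\ge2$.

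## I. Introduction

In the query model, symmetry limits the advantage of a quantum computer. When a problem is invariant under all permutations of its input positions, only the histogram of the input matters. The randomized query complexity $R$ is then at most quadratic in the quantum query complexity $Q$, over any alphabet [1], and search attains this gap on bits. Hence the size of the alphabet does not affect the exponent of fully symmetric problems.

For smaller groups, however, the role of the alphabet has remained open. Amidi [2] proved that over unrestricted alphabets the optimal exponent is $2K$, where $K$ is a structural parameter of the family of groups. The hard instances for adaptive algorithms use growing alphabets. On bits, for $1\le K<\infty$, that work leaves the exponent anywhere between $2$ and $2K$.

The simplest undecided case is an $n\times m$ bit matrix whose rows can be permuted, and whose entries can be permuted separately within each row. Each row is then a *coin*, described only by its bias, and the input is a *population* of unlabeled coins. The known bounds on the exponent are $2$ and $4$.

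In this paper, we ask whether the exponent on bits must be even, and how far it can fall below $2K$. We answer both questions in three steps.

First, we show that $\tilde O(Q^3)$ classical queries suffice to learn a population so accurately that no $Q$-query quantum algorithm can tell the estimate from the truth. The learner repeatedly groups coins of similar bias, keeps a sample from each group, and measures the survivors more precisely. Its analysis rests on a product bound: what one quantum query can see of a change is at most the *width* of the groups times the *Hellinger distance* of the change within them.

Second, we construct matching separations. A coin can display its address only through its bias, so a quantum algorithm with budget $Q$ can address about $Q$ coins. With three symbols a coin has two free frequencies, and about $Q^2$ coins can be addressed.

Finally, we embed the binary construction into arbitrary permutation groups. This raises the general lower bound from $2$ to $2K-1$, which is best possible.

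### Related Works

Aaronson and Ambainis [3] gave the first polynomial bound for symmetric problems over large alphabets. Chailloux [4] improved it to cubic, and Huang, Li, Ye and Zheng [1] to quadratic. The latter also obtained the exponent $2k$ for $k$-uniform hypergraph properties. Ben-David et al. [5] determined which primitive groups allow superpolynomial speedups. The closest work is [2]. We use its structure theorem for general groups and its simulation for the upper levels of a tree. Our cubic bound and its matching separation do not depend on it.

Several of our tools are known. Averaging over the group reduces an algorithm to a function of histograms; see [6] for query algorithms and [7] for hypothesis testing with anonymous heterogeneous observations. Lemma IV.1 is an application of the adversary method [8], [9], and for one coin it gives the counting bound of [10]. Hiding a hard instance behind tags appears in [2], [5]. Our staged search is a simple form of variable-time search [11], and parity gadgets were used for composition lower bounds in [12]. Classical learning of populations of coins was studied, in another metric, in [13].

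Section II sets up the problem, and Section III states the results. Sections IV and V prove the two theorems on trees, and Section VI treats arbitrary groups. Sections VII and VIII discuss what remains and conclude.

## II. Problem Formulation and Preliminaries

### A. Problem Setup

Let a group $G$ act on a finite set $X$ of positions. A problem $f:\mathcal D\to\{0,1\}$, with $\mathcal D\subseteq\Sigma^X$, is *invariant* if $gx\in\mathcal D$ and $f(gx)=f(x)$ for all $g\in G$ and $x\in\mathcal D$. We write $R(f)$ and $Q(f)$ for its randomized and quantum query complexities with error $1/3$.

For a family $\mathcal G$ of actions, let $d_s(\mathcal G)$ be the infimum of all $d\ge0$ for which some constant $C$ gives
$$1+R(f)\le C\,(1+Q(f))^d$$
for every action in $\mathcal G$ and every invariant $f$ with $|\Sigma|=s$. Define $d_*(\mathcal G)$ in the same way, with one $C$ for all finite alphabets.

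A *tower* of depth $K$ and widths $n_1,\dots,n_K\ge2$ is a rooted tree in which every node at depth $j-1$ has $n_j$ children. Let $\mathcal T_K$ be the family of full automorphism groups of such trees, acting on the leaves. Nodes at depth $K-1$ are called *coins*. Thus $\mathcal T_2$ consists of the wreath products $S_m\wr S_n$.

### B. Notations

- A *chain* is a sequence of successively finer $G$-invariant partitions of one orbit, from the whole orbit down to singletons. Each refinement step is a *level*.
- At a level, let $H$ be the transitive group that the stabilizer of a reference block induces on its children. We identify the children of all blocks at that level using elements of $G$. Every $g\in G$ then maps the children of a block to those of its image by an element of $H$.
- A level is a *product level* of *width* $m$ with $a\ell$ *letters* if its children are the $\ell$-tuples of $a$-subsets of $[m]$ and $H\le S_m\wr S_\ell$.
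- A population of $n$ coins with $m$ bits each has *type* $P$ if a fraction $P(k)$ of its coins have Hamming weight $k$. Types correspond to orbits of $S_m\wr S_n$ on strings.
- The *angle* of the weight $k$ is $\varphi(k)=\arcsin\sqrt{k/m}$.

### C. Known Results and a Concentration Bound

**Lemma II.1** ([2, Theorem 1, Sections II.B and A.1]). *Every family $\mathcal G$ has a parameter $K\in\{0,1,\dots,\infty\}$ such that $d_*(\mathcal G)=2K$, and the following hold.*

1. *If $K<\infty$, then $R=O((1+Q)^{2K})$ uniformly over alphabets. If also $K\ge1$, then $d_2(\mathcal G)\ge2$.*
2. *If $K<\infty$, then for every $M$, some action in $\mathcal G$ has a chain with product levels of width at least $M$ that carry $K$ letters in total.*
3. *If $K=\infty$, then the numbers of orbits are unbounded, or the lengths of chains are unbounded, or there are no $c,\eta>0$ such that $\log|H|\ge cb^\eta$ at every level of every maximal chain. Here $b$ is the number of children at the level.*

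The parameter counts the letters on a maximal chain at levels whose widths grow together. The only maximal chain of a tower is the chain of subtrees, with one letter per level. Hence the parameter of $\mathcal T_K$ is $K$.

**Lemma II.2** ([14], [15]). *For every $\varepsilon>0$ and all large $N$, there is a partial function $F_N$ on $N$ bits with $Q(F_N)=O_\varepsilon(1)$ and $R(F_N)=\Omega_\varepsilon(N^{1-\varepsilon})$.*

**Lemma II.3** (Amplitude Estimation and Amplification [16], [17]). *The frequency of a symbol in a given list of positions can be estimated within $\alpha$, with failure probability $\zeta$, using $O(\alpha^{-1}\log(1/\zeta))$ quantum queries. If a $T$-query quantum algorithm raises a flag with probability at least $\rho$, then its output conditioned on the flag can be sampled within total variation $\zeta$ using $O(T\rho^{-1/2}\log(1/\zeta))$ queries.*

**Lemma II.4.** *Let $Y$ be a convex combination, with fixed weights at most $\omega$, of independent $\mathrm{Ber}(\theta)$ variables. With probability at least $1-2e^{-\lambda}$,*
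$$|\sqrt Y-\sqrt\theta|\le3\sqrt{\omega\lambda},\qquad |\arcsin\sqrt Y-\arcsin\sqrt\theta|\le7\sqrt{\omega\lambda}.$$

*Proof:* See Appendix A. ∎

## III. Main Results

### A. Main Contributions

We begin with the simulation. It allows any group above the two lowest levels.

**Theorem III.1** (Classical Simulation). *Let $\mathcal H$ be a family for which $R=O((1+Q)^D)$ uniformly over alphabets. Let $H\in\mathcal H$ act on $U$, and let $(S_m\wr S_n)\wr H$ act on $U\times[n]\times[m]$. Every invariant problem $f$ on bits with $Q=Q(f)\ge1$ satisfies*
$$R(f)=O\big(Q^{D+3}\log^9(2Q)\big),$$
*with a constant independent of $H$, $n$ and $m$.*

**Remark III.1.** When $U$ is a single point, we may take $D=0$. This is the cubic bound for a population of coins.

*Sketch of proof:* Suppose the angles in a group of coins lie in an interval of length $\delta$. At resolution $1/Q$ they take about $Q\delta$ values, and Hellinger accuracy $1/(Q\delta)$ is enough. So about $(Q\delta)^3$ coins can represent the group. There are $1/\delta$ groups, and halving $\delta$ costs $1/\delta^2$ queries per coin. Each scale therefore costs about $Q^3$. Section IV gives the full proof. ∎

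The next result determines the exponent of towers for every depth and every alphabet.

**Theorem III.2** (Exponents of Towers). *For all $K\ge1$ and $s\ge2$,*
$$d_s(\mathcal T_K)=\begin{cases}2K-1,&\text{if } s=2\text{ and }K\ge2,\\ 2K,&\text{otherwise.}\end{cases}$$

*Sketch of proof:* The upper bounds follow from Theorem III.1 and Lemma II.1. For the lower bounds, the leading digits of each coin's bias form an address, and the last digit holds a share of an input to $F_N$. A staged quantum search finds an address at almost the cost of reading it. Section V gives the full proof. ∎

### B. The Price of a Binary Alphabet

No family loses more from a binary alphabet than towers do.

**Theorem III.3** (All Families). *Every family $\mathcal G$ of finite actions satisfies*
$$d_*(\mathcal G)-1\le d_2(\mathcal G)\le d_*(\mathcal G).$$
*In particular, $d_2=\infty$ if and only if $d_*=\infty$. For every integer $K\ge2$, each of the two bounds is attained by a family with $d_*=2K$.*

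*Proof:* See Section VI. ∎

## IV. Proof of Theorem III.1

We first define a measure of how much one quantum query can see of the difference between two types.

**Definition IV.1.** For distributions $P,P'$ on $\{0,\dots,m\}$, let
$$\Delta(P,P')=\min_\Gamma\max_{\alpha,\beta}\sum_{k,k'}\Gamma(k,k')\,|\varphi(k)-\varphi(k')|\,\alpha(k)\beta(k').$$
Here $\Gamma$ ranges over couplings of $P$ and $P'$, and $\alpha,\beta\ge0$ satisfy $\mathbb E_P\alpha^2\le1$ and $\mathbb E_{P'}\beta^2\le1$.

**Lemma IV.1.** *Let $x$ and $x'$ be uniformly random strings on $U\times[n]\times[m]$ whose populations have types $(P_u)_{u\in U}$ and $(P'_u)_{u\in U}$, respectively. If $\Delta(P_u,P'_u)\le\eta$ for every $u$, then the acceptance probabilities of a $Q$-query quantum algorithm on $x$ and $x'$ differ by at most $\sqrt{8Q\eta}$.*

*Proof:*

*Part 1 (Coupling).* Fix $u$, write $P,P'$ for its two types, and let $\Gamma$ attain $\Delta(P,P')$. The transportation polytope is integral, so $n\Gamma$ is the mean of a random nonnegative integer matrix with margins $nP$ and $nP'$. Draw this matrix, and assign the $n$ pairs of weights that it lists to the coins in uniformly random order. For a coin with pair $(k,k')$, order its $m$ positions uniformly. Put ones in the first $k$ of them in $x$, and in the first $k'$ in $x'$.

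Do this independently for all $u$. The joint law is invariant under the simultaneous action of $W=(S_m\wr S_n)^U$, so both marginals are uniform.

Fix a position $i$ in population $u$. Let $A_k$ be the event that its coin has weight $k$ in $x$, and define $A'_{k'}$ likewise for $x'$. Let
$$E_{kk'}=A_k\cap A'_{k'}\cap\{x_i\ne x'_i\},$$
which has probability $\Gamma(k,k')|k-k'|/m$.

Suppose $k<k'$. The stabilizer of $i$ in $W$ is transitive on the strings in $A_k$ with $x_i=0$. Hence $\mathbb P(E_{kk'}\mid x)$ is constant on these strings, and it vanishes elsewhere. The same holds for $x'$ with $x'_i=1$. Therefore
$$\mathbb P(E_{kk'}\mid x)\le\frac{\Gamma(k,k')}{P(k)}\,\frac{k'-k}{m-k}\,\mathbb 1_{A_k},\qquad
\mathbb P(E_{kk'}\mid x')\le\frac{\Gamma(k,k')}{P'(k')}\,\frac{k'-k}{k'}\,\mathbb 1_{A'_{k'}}.\tag{1}$$
With $\varphi=\varphi(k)$ and $\varphi'=\varphi(k')$, we also have
$$\frac{k'-k}{\sqrt{k'(m-k)}}=\frac{\sin(\varphi'-\varphi)\sin(\varphi'+\varphi)}{\sin\varphi'\cos\varphi}\le2(\varphi'-\varphi),\tag{2}$$
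because $\cos\varphi'\sin\varphi\le\sin\varphi'\cos\varphi$. The case $k>k'$ is symmetric.

*Part 2 (Progress).* Defer all measurements. Let $\psi_x$ be the state before a given query, and let $s_i(x)$ be the norm of its component that queries $i$. The query changes $\mathbb E\langle\psi_x,\psi_{x'}\rangle$ by at most
$$2\sum_i\mathbb E\big[\mathbb 1_{\{x_i\ne x'_i\}}\,s_i(x)s_i(x')\big].\tag{3}$$

For fixed $i$, put $\alpha(k)^2=\mathbb E[s_i(x)^2\mid A_k]$ and $\beta(k')^2=\mathbb E[s_i(x')^2\mid A'_{k'}]$. By the Cauchy–Schwarz inequality, (1) and (2),
$$\mathbb E\big[\mathbb 1_{E_{kk'}}s_i(x)s_i(x')\big]\le2\,\Gamma(k,k')\,|\varphi(k)-\varphi(k')|\,\alpha(k)\beta(k').$$
The sum over $k,k'$ is thus at most $2\eta\sqrt{\mathbb E s_i(x)^2\;\mathbb E s_i(x')^2}$. Since $\sum_is_i^2\le1$, the quantity (3) is at most $4\eta$.

The inner product starts at $1$, and input-independent unitaries preserve it. Hence the final states satisfy $\mathbb E\|\psi_x-\psi_{x'}\|^2\le8Q\eta$. The acceptance probabilities of two unit vectors differ by at most their distance, so Jensen's inequality finishes the proof. ∎

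The bound does not depend on $|U|$, so all populations can be replaced at once. The next lemma gives two ways of making $\Delta$ small.

**Lemma IV.2** (Width Times Hellinger Distance).

1. *If some coupling of $P$ and $P'$ is supported on pairs with $|\varphi(k)-\varphi(k')|\le\gamma$, then $\Delta(P,P')\le\gamma$.*
2. *Let $P=\sum_jw_jP_j$ and $P'=\sum_jw_jP'_j$ be mixtures with the same weights. Suppose that for every $j$, the angles in the supports of $P_j$ and $P'_j$ lie in a common interval of length $\delta$, and $\|\sqrt{P_j}-\sqrt{P'_j}\|_2\le h$. Then $\Delta(P,P')\le6\delta h$.*

*Proof:* See Appendix B. ∎

**Definition IV.2.** Let $q=2^J$, where $J\ge1$ is an integer. A type $\hat P$ is *$q$-near* a type $P$ if some sequence of types leads from $P$ to $\hat P$ in $J+2$ steps, each with $\Delta\le3/q$.

**Lemma IV.3** (Learning a Population). *For $0<\zeta<1/2$, there is a classical algorithm that makes $O(q^3\log q\,\log^2(q/\zeta))$ queries to a population and, with probability at least $1-\zeta$, outputs a type that is $q$-near the true type.*

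*Proof:*

*Part 1 (Algorithm).* Let $\lambda=C\log(q/\zeta)$ for a large constant $C$, and set
$$\delta_j=2^{1-j},\qquad r_j=\lceil72^2\lambda(q\delta_j)^3\rceil.$$
We maintain a multiset of $n$ input coins, divided into groups. At the start of stage $j$ there are at most $2^{j+1}$ groups, each with a known interval of length $\delta_j$. Initially each coin appears once, in a single group with interval $[0,2]$. Stage $j=0,\dots,J-1$ has two steps.

- *Thinning.* In each group of size $N>r_j$, counted with multiplicity, draw $r_j$ members independently and uniformly. Replace the group by these draws, with multiplicities $\lfloor N/r_j\rfloor$ or $\lceil N/r_j\rceil$ that are fixed in advance and sum to $N$. Leave the other groups unchanged.
- *Refining.* Estimate the angle of each distinct remaining coin from $\lceil784\lambda/\delta_{j+1}^2\rceil$ independent uniform queries. Cut $[0,\pi/2]$ into cells of length $\delta_{j+1}/2$, and regroup the coins by the cell of their estimate. The interval of a group is its cell extended by $\delta_{j+1}/4$ on both sides. There are at most $2^{j+2}$ groups.

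At the end, give each coin a weight whose angle lies in its group's interval, or weight $0$ if there is none. Output the resulting type.

Stage $j$ makes $O(2^jr_j\lambda/\delta_j^2)=O(q^3\lambda^2)$ queries, which gives the stated cost.

*Part 2 (Accuracy).* By Lemma II.4, each angle estimate is within $\delta_{j+1}/4$, except with probability $2e^{-\lambda}$. As long as all estimates are accurate, every coin's angle lies in its group's interval.

For the analysis only, cut $[0,\pi/2]$ into cells of length $1/q$. In each cell that contains the angle of some weight, fix one such weight, and round the other weights in that cell to it. Let $\bar P_j$ be the rounded type of the multiset after $j$ stages. We show that
$$P,\ \bar P_0,\ \bar P_1,\ \dots,\ \bar P_J,\ \hat P$$
is the required sequence. By the first claim of Lemma IV.2, the first step has $\Delta\le1/q$, and the last has $\Delta\le\delta_J+1/q=3/q$.

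Consider a group that is thinned in stage $j$. Since $q\delta_j\ge4$, its rounded angles lie in an interval of length $2\delta_j$ and take at most $2q\delta_j$ values. Given the past, the new frequency of each value is a convex combination of independent Bernoulli variables whose mean is the old frequency. The weights are at most $2/r_j$. By Lemma II.4, except with probability $2e^{-\lambda}$ per value, the squared Hellinger distance within the group is at most
$$h^2=2q\delta_j\cdot\frac{18\lambda}{r_j}.$$
Thinning preserves group sizes, and refining preserves the multiset. The second claim of Lemma IV.2 therefore gives
$$\Delta(\bar P_j,\bar P_{j+1})\le12\,\delta_jh=72\sqrt{\lambda q\delta_j^3/r_j}\le1/q.$$

We have used Lemma II.4 $O(\lambda q^3)$ times, so the total failure probability is at most $\zeta$. ∎

*Proof of Theorem III.1:* Take a $Q$-query algorithm for $f$. For a vector of types $\mathbf P=(P_u)_{u\in U}$, let $a(\mathbf P)$ be its acceptance probability on a uniformly random string with these types. Such strings form one orbit of $W$. By invariance, $a(\mathbf P)\ge2/3$ on the types of a $1$-input, and $a(\mathbf P)\le1/3$ on the types of a $0$-input.

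Choose the least $q=2^J$ with $(J+2)\sqrt{24Q/q}\le1/12$. Then $q=O(Q\log^2(2Q))$. If $\hat{\mathbf P}$ is $q$-near $\mathbf P$ in every coordinate, then $J+2$ applications of Lemma IV.1 give
$$|a(\hat{\mathbf P})-a(\mathbf P)|\le1/12.\tag{4}$$

Define a problem $f'$ on the positions $U$, whose alphabet is the set of types. Put $f'(\hat{\mathbf P})=f(x)$ whenever $\hat{\mathbf P}$ is coordinatewise $q$-near the types of some $x\in\mathcal D$. This is well defined by (4), and it is $H$-invariant.

Moreover, $Q(f')=O(Q)$. Indeed, fix one string of each type, apply a random element of $W$, and run the algorithm for $f$. Each bit query costs two type queries. By (4), a constant number of repetitions decides $f'$.

By hypothesis, $f'$ has a classical algorithm with error $1/10$ and $T=O(Q^D)$ queries. Answer each new query $u$ by running Lemma IV.3 on population $u$ with $\zeta=1/(10T)$.

To bound the error, imagine that independent estimates are drawn for all $u$ in advance, and that each failed estimate is replaced by the true type. The resulting vector is a valid input of $f'$ with value $f(x)$. Our run differs from the run on this vector only if it queries a failed estimate, which has probability at most $T\zeta=1/10$.

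The total error is at most $1/5$. The number of bit queries is $O(Tq^3\log q\,\log^2(10qT))=O(Q^{D+3}\log^9(2Q))$. ∎

## V. Proof of Theorem III.2

We state the construction for a general form of access to a tower, so that it also applies in Section VI.

**Definition V.1** (Layout). A *layout* of a depth-$K$ tower in an action $(G,X)$ makes each position of $X$ either the constant $0$ or a copy of one leaf. We require that the tower can be explored after an unknown $g\in G$ has been applied, as follows. Nodes are referred to by classical *handles*, whose meaning may depend on $g$, and the root has a known handle.

- **(L1)** A handle of a node at depth at most $K-2$ determines a list of candidates. The list contains exactly one handle for each child, and these form at least a constant fraction of it. Whether a candidate is one of them can be decided with error $\zeta$ using $O(\log(1/\zeta))$ queries.
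- **(L2)** A handle of a coin determines a list of positions. The frequency of each nonzero symbol in the list is $c$ times its frequency in the coin, where $c$ is known and bounded below by a positive constant.

For binary towers, (L1) is required only when all coins have bias at least $0.89$.

**Lemma V.1.** *Let $K\ge2$ and $\nu\in\{1,2\}$. Suppose that for every $M$, some action in $\mathcal G$ has a layout of a depth-$K$ tower over $\{0,\dots,\nu\}$ with all widths at least $M$, and with constants independent of $M$. Then $d_{\nu+1}(\mathcal G)\ge2K-2+\nu$.*

*Proof:* Fix $\varepsilon>0$ and an integer $p\ge1$. Let $B$ be a large integer, put $L=B^p$, and take $M$ sufficiently large in terms of $B$. In this proof, $\tilde O$ hides powers of $\log B$.

*Part 1 (Encoding).* For $a\in\{0,\dots,B-1\}^p$ and $z\in\{0,1\}$, let
$$v(a,z)=\sum_{i=1}^pa_i(4B)^{-i}+z(4B)^{-p-1}\in[0,1/4).$$
The digits after the $i$th contribute less than $(4B)^{-i}/4$. So for $i\le p+1$, any estimate of $v$ within $(4B)^{-i}/4$ determines the first $i$ digits by rounding.

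Give each node at depths $1,\dots,K-2$ a *tag* in $[L^2]$, spreading the tags as evenly as possible among siblings. The tags on the path to a node at depth $K-2$ form a string $\tau$ of $r=O(\log B)$ bits. If $K=2$, let $\tau$ be a single zero.

The children of this node are coins of two sorts. Each has parameters $\theta_1,\dots,\theta_\nu$, and each symbol $j\ne0$ is meant to have frequency $\theta_j/\nu$.

- *Data coins.* Each address $\mathbf a=(a^1,\dots,a^\nu)\in(\{0,\dots,B-1\}^p)^\nu$ is given to $\lfloor n_{K-1}/(2L^\nu)\rfloor$ children. The pair $(\tau,\mathbf a)$ is a *slot*, and it holds one bit $z$. These coins have $\theta_j=0.9+v(a^j,z)/10$.
- *Label coins.* The other children receive indices $\iota\in[r]$, as evenly as possible. They have $\theta_j=0.95+(2\iota+\tau_\iota)/(100r)$ for all $j$.

There are $S=L^{2(K-2)+\nu}$ slots. Put $t=\lceil\log_2(100S)\rceil$ and $N=\lfloor S/t\rfloor$. Let $y$ be an input of $F_N$. Assign $t$ slots to each coordinate $i$, and fill them with uniformly random bits whose parity is $y_i$. Unused slots hold $0$.

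For each slot and each pair $(\tau,\iota)$, draw a string of $n_K$ independent symbols with the intended frequencies. Copy it to all the corresponding coins. Call the encoding *good* if every empirical $\theta_j$ is within $(4B)^{-p-1}/100$ of its intended value. The number of drawn strings is bounded in terms of $B$, so for large $M$ the encoding is good with probability at least $0.99$.

Let $f$ take the value $F_N(y)$ on all $G$-images of the layouts of good encodings of $y$. Part 2 computes this value from any such image. Hence $f$ is well defined, and it is invariant by construction.

*Part 2 (Quantum algorithm).* We show how to read a slot $(\tau,\mathbf a)$. All subroutines are run with error $B^{-C}$, for a large constant $C$.

The tag of a node can be read with $\tilde O(1)$ queries. Descend to depth $K-2$ by testing random candidates. Then sample $\tilde O(1)$ coins, and estimate $\theta_1$ for each within $1/(1000r)$. This reveals all bits of the tag string.

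A prescribed tag occurs on an $\Omega(L^{-2})$ fraction of the candidates. By Lemma II.3, we can therefore descend from the root to a node with tag string $\tau$ using $\tilde O(L)$ queries.

Below this node, let $\mathcal S_i$ be a procedure that samples a uniform data coin whose address agrees with $\mathbf a$ in the first $i$ digits of each of its $\nu$ components. Let $C_i$ be its cost. Data coins form a constant fraction of the candidates and are separated from label coins by a constant gap, so $C_0=\tilde O(1)$.

To obtain $\mathcal S_i$, run $\mathcal S_{i-1}$ and estimate each $\theta_j$ within $(4B)^{-i}/100$. This determines the first $i$ digits. Raise a flag if they agree with $\mathbf a$, which happens with probability $B^{-\nu}$, and amplify. By Lemma II.3,
$$C_i=\tilde O\big(B^{\nu/2}(C_{i-1}+B^i)\big).$$
Since $\nu\le2$ and $p$ is constant, induction gives $C_i=\tilde O(B^{i+1})$. Each conditioning multiplies the error in total variation by $O(B^\nu)$, so the final error is $o(1/t)$ when $C$ is large.

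Run $\mathcal S_p$, and read $z$ with $\tilde O(B^{p+1})$ further queries. Reading $t$ slots gives $y_i$ with error $o(1)$. We compute, copy and uncompute this bit to answer each of the $O(1)$ queries of the algorithm for $F_N$. Thus
$$Q(f)\le L^{1+1/p+o(1)}.\tag{5}$$

*Part 3 (Classical lower bound).* The distinct entries that an algorithm reads from the string of a slot are independent samples from one of two distributions, according to $z$. Their probabilities differ by $O(1/L)$ and are bounded away from $0$, so their relative entropy is $O(1/L^2)$.

By Pinsker's inequality, there is $M_0=\Omega(L^2)$ such that the two laws of the first $M_0$ samples are within total variation $1/2$. We can therefore write them as $\frac12\mu+\frac12\mu_z$, where $\mu$ does not depend on $z$.

We now simulate an $R(f)$-query algorithm on a random encoding of $y$. Declare each slot *opaque* independently with probability $1/2$. Draw its first $M_0$ samples from $\mu$ if it is opaque, and from $\mu_z$ otherwise. With probability at least $1-N2^{-t}\ge0.99$, every coordinate $i$ has an opaque slot. Abort if this fails.

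For each $i$, designate one opaque slot and fill the other $t-1$ slots with uniform bits. The bit of the designated slot is then determined by $y_i$. We need it only when more than $M_0$ distinct entries of that slot are read, and only then do we query $y_i$.

This computes $F_N$ with at most $R(f)/M_0$ queries and error at most $1/3+0.02$. After error reduction, Lemma II.2 gives
$$R(f)=\Omega(M_0N^{1-\varepsilon})\ge L^{(2K-2+\nu)(1-\varepsilon)-o(1)}.\tag{6}$$
Compare (5) with (6) as $B\to\infty$. Then let $p\to\infty$ and $\varepsilon\to0$. ∎

*Proof of Theorem III.2:* Lemma II.1 gives $d_s(\mathcal T_K)\le2K$ and settles $K=1$. Let $K\ge2$. Apply Theorem III.1 with $\mathcal H=\mathcal T_{K-2}$ and $D=2(K-2)$, where $\mathcal T_0$ is the action on one point. This gives $d_2(\mathcal T_K)\le2K-1$.

For the lower bounds, a tower is a layout of itself, with the children of a node as its candidates. Lemma V.1 gives $d_2\ge2K-1$ and $d_3\ge2K$. Finally, $d_s$ is nondecreasing in $s$. ∎

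## VI. Arbitrary Families of Actions

A product level does not order the letters of a child. We make an order visible in the input by giving different letters different densities of ones.

**Lemma VI.1.** *Let $K\ge2$. Suppose that for every $M$, some action in $\mathcal G$ has a chain with product levels of width at least $M$ that carry $K$ letters in total. Then $d_2(\mathcal G)\ge2K-1$.*

*Proof:* By Lemma V.1, it suffices to construct binary layouts. Call the given product levels *marked*.

*Part 1 (Layout).* Consider a marked level with parameters $a,\ell,m$, and put $e=a\ell$. It has $\ell$ axes of $m$ letters each, and a child is a set of $e$ letters with $a$ on each axis. Choose disjoint sets of letters $V_1,\dots,V_e$, where $V_\rho$ lies on axis $\lceil\rho/a\rceil$ and
$$|V_\rho|=\lfloor2^{\rho-e-1}m\rfloor.$$
Letters in $V_\rho$ have *role* $\rho$. A child is *proper* if it has one letter of each role. A position in the orbit is proper if its path takes a proper child at every marked level.

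List the letters of a proper position by level, and within a level by role. This list names a leaf of a depth-$K$ tower whose widths are the numbers $|V_\rho|$. Make the position a copy of that leaf. Set all other positions of $X$ to $0$.

*Part 2 (Access).* An element of $G$ permutes the letters of a block and maps axes to axes. So in the permuted input, the letters of each block still have roles, now unknown.

A handle consists of a parent block at a marked level, together with letters of roles $1,\dots,\rho-1$. Its candidates are the $\ell m$ letters of the block, and its children are those of role $\rho$. They form a constant fraction of the candidates. Once $e$ letters are chosen, we pass to the child they form. We descend through unmarked levels by always taking the first child.

To test a letter, estimate the density of ones under the children that contain it. The density is $0$ if the letter has no role. If it has role $\rho$, it lies in $\prod_{\sigma\ne\rho}|V_\sigma|$ proper children. The total number of children containing a letter is the same for all letters and is at most $m^{e-1}$. Hence the density is
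$$\bar\theta\,\kappa/|V_\rho|,$$
where $\kappa$ is known and independent of the letter, and $\bar\theta$ is the mean of the proper bits involved. The ratio $\kappa/|V_\rho|$ is bounded below in terms of $K$ alone.

Unless the letter has the last role of the last marked level, $\bar\theta$ is an average of biases of whole coins, so $\bar\theta\in[0.89,1]$. Consecutive sizes $|V_\rho|$ have ratio tending to $2$, so these density ranges are separated by constant gaps. In the excepted case the density is at most $\kappa/|V_e|$, which is below all the other ranges, and we never need to test for that role. Random sampling now gives (L1).

Finally, the handle of a coin fixes $e-1$ letters at the last marked level. Exactly one axis lacks a letter. For each of the $m-a+1$ possible completions, take one position in the resulting child. The frequency of ones in this list is $|V_e|/(m-a+1)$ times the bias of the coin. This is (L2). ∎

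*Proof of Theorem III.3:* The inequality $d_2\le d_*$ is immediate. Let $K$ be the parameter from Lemma II.1.

*Part 1 (Finite $K$).* For $K\le1$, the lower bound follows from Lemma II.1. For $K\ge2$, it follows from Lemma II.1 and Lemma VI.1.

*Part 2 (Infinite $K$).* We show that $d_2=\infty$ in each of the three cases of Lemma II.1.

If the numbers of orbits are unbounded, write each bit of an input of $F_N$ on a whole orbit. Then $Q$ is bounded and $R$ is unbounded.

If the lengths of chains are unbounded, fix $K'\ge2$. Merge consecutive levels of a long chain into $K'$ levels, each with at least $M$ children. Each is a product level with $a=\ell=1$. Lemma VI.1 gives $d_2\ge2K'-1$, and $K'$ is arbitrary.

In the remaining case, taking $c=\eta\to0$ gives a sequence of levels with $b\to\infty$ and $\Lambda:=\log_2|H|=b^{o(1)}$. Some set of at most $\Lambda$ children has trivial pointwise stabilizer, because fixing a point that is still moved at least halves the stabilizer. Every conjugate of an element $h\ne1$ moves a point of this set. By transitivity, a random conjugate moves a given point with probability $|\operatorname{supp}h|/b$. Hence $|\operatorname{supp}h|\ge b/\Lambda$.

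There are thus at least $b/(3\Lambda)$ disjoint pairs $\{i,h(i)\}$. For uniform $w\in\{0,1\}^b$, the strings $w$ and $hw$ differ in at least $b/(12\Lambda)$ places, except with probability $e^{-\Omega(b/\Lambda)}$. Since $\Lambda^2=o(b)$, one $w$ works for all $h\ne1$.

Overwrite $N=\lfloor b/(48\Lambda)\rfloor$ fixed coordinates of $w$ with an input $y$ of $F_N$. Write the result on the children of every block at this level, constantly within each child, and put $0$ outside the orbit. Give all $G$-images of this string the value $F_N(y)$.

In any such image, the children of the reference block display the overwritten string permuted by some $h\in H$. It is within distance $b/(48\Lambda)$ of $hw$, and at distance at least $3b/(48\Lambda)$ from every other translate of $w$. By Hoeffding's inequality and a union bound over $H$, we can identify $h$ from $O(\Lambda^3)$ random queries, and then query $y$ directly. So the problem is well defined, with $Q=b^{o(1)}$ and $R\ge R(F_N)\ge b^{1-\varepsilon-o(1)}$.

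*Part 3 (Sharpness).* By Theorem III.2, the family $\mathcal T_K$ attains the lower bound. For the upper bound, take the towers of depth $K+1$ with $n_{K+1}=2$. Treating each pair of sibling leaves as one symbol gives $d_*\le2K$. Writing a ternary symbol as the number of ones in a pair gives $d_2\ge d_3(\mathcal T_K)=2K$. ∎

## VII. Discussion

### A. The Role of Adaptivity

The learner in Lemma IV.3 uses its coarse estimates to decide which coins to measure again. Some adaptivity is necessary. By [2, Theorem 1], classical algorithms that fix their queries in advance have exponent $2K$ even on bits. For populations of coins, adaptivity therefore saves exactly one power of $Q$.

### B. The Exponent of a Given Family

Theorem III.3 gives the best possible bounds on $d_2$ in terms of $d_*$. It does not identify $d_2$ for each individual family, and we have not excluded values strictly between $2K-1$ and $2K$. Our simulation saves a power when the two lowest levels are full symmetric groups that act independently in each block. We do not know whether every family with $d_2<d_*$ owes the gap to this structure.

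## VIII. Conclusion

The even-power law for symmetric quantum speedups fails on bits. For towers of depth $K\ge2$ the exponent is $2K-1$, and a third symbol restores $2K$. No family of groups loses more than one power, so a symmetry rules out superpolynomial speedups on bits exactly when it does so over all alphabets. Besides the classification in Section VII-B, it remains open whether the logarithmic factor in Theorem III.1 can be removed.

## Appendix A: Proof of Lemma II.4

The variance of $Y$ is at most $\omega\theta(1-\theta)$. By Bernstein's inequality, with probability at least $1-2e^{-\lambda}$,
$$|Y-\theta|\le\sqrt{2\omega\lambda\theta(1-\theta)}+\omega\lambda.$$
If $\theta\ge\omega\lambda$, use $|\sqrt Y-\sqrt\theta|\le|Y-\theta|/\sqrt\theta$. Otherwise use $|\sqrt Y-\sqrt\theta|\le\sqrt{|Y-\theta|}$. In both cases, $|\sqrt Y-\sqrt\theta|\le3\sqrt{\omega\lambda}$.

On the same event, this bound also holds for $1-Y$ and $1-\theta$. So the unit vectors $(\sqrt Y,\sqrt{1-Y})$ and $(\sqrt\theta,\sqrt{1-\theta})$ are within $3\sqrt{2\omega\lambda}$ of each other. The angle between them is at most $\pi/2$ times this distance, which is less than $7\sqrt{\omega\lambda}$. ∎

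## Appendix B: Proof of Lemma IV.2

The first claim is the Cauchy–Schwarz inequality under the given coupling.

For the second, begin with a single component, and let $\alpha,\beta$ be as in Definition IV.1. Put
$$c=\min(P,P'),\qquad e=P-c,\qquad e'=P'-c,\qquad t=\sum_ke(k)=\sum_ke'(k).$$
By Cauchy–Schwarz, $t=\frac12\sum_k|\sqrt P-\sqrt{P'}|\,(\sqrt P+\sqrt{P'})\le h$. If $t>1/2$, then any coupling gives $\Delta\le\delta\le2\delta h$.

Otherwise, we route the change through the common part $c$. Define
$$\Gamma(k,k')=\frac{(1-2t)\,c(k)\mathbb 1_{\{k=k'\}}+e(k)c(k')+c(k)e'(k')}{1-t}.$$
This matrix is nonnegative. Since $\sum_kc(k)=1-t$, its margins are $P$ and $P'$. Its first term contributes nothing to the sum in Definition IV.1.

Pointwise we have $e\le2\sqrt P\,|\sqrt P-\sqrt{P'}|$ and $c\le P'$. Hence
$$\sum_ke(k)\alpha(k)\le2h,\qquad\sum_{k'}c(k')\beta(k')\le\sqrt{1-t}.$$
The third term of $\Gamma$ is symmetric to the second. So the whole sum is at most $4\delta h/\sqrt{1-t}\le6\delta h$.

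For a mixture, let $\Gamma_j$ be the coupling just obtained for component $j$, and take $\Gamma=\sum_jw_j\Gamma_j$. By homogeneity and Cauchy–Schwarz, the sum in Definition IV.1 is at most
$$6\delta h\sum_jw_j\sqrt{\mathbb E_{P_j}\alpha^2\;\mathbb E_{P'_j}\beta^2}\le6\delta h\sqrt{\mathbb E_P\alpha^2\;\mathbb E_{P'}\beta^2}\le6\delta h.\qquad∎$$
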